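\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\FL}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\CL}[1]{\left\lceil#1\right\rceil}
\newcommand{\form}[1]{\langle#1\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{On the $k$-planar crossing number of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it $k$-planar crossing number} $\crn_k(G)$ is the least total number of
crossings obtainable when the edges of a graph $G$ are shared among $k$ planes.
For $k\ge2$ and $m>2k$, a formula for $\crn_k(K_{m,n})$ valid for all $n$ was
known only when $m=2k+1$.  We prove
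$\crn_k(K_{m,n})=\sum_{j\ge1}\max\{0,\,n(m-2k)-2jk(m-2)\}$
for all $n$ when $2k<m\le3k$, and also when $m$ is even and $2k<m\le4k$.
In particular, this determines the biplanar crossing numbers of $K_{6,n}$ and
$K_{8,n}$.  The formula fails for large $n$ when $m>4k$.  When both parts are
large, we find $\crn_2(K_{m,n})$ within a factor of $1.13$.
\end{abstract}

\section{Introduction}

In circuit design, wires can be spread over several layers, and only crossings
within a layer need to be paid for.  With one layer, the resulting graph
parameter is the {\it crossing number} $\crn(G)$, the least number of crossings
in a drawing of $G$ in the plane.  Owens~\cite{Owens} introduced the version
with two layers in 1971.

\begin{definition}[\cite{Owens,SSSV}]
The \emph{$k$-planar crossing number} $\crn_k(G)$ is the minimum of
$\crn(G_1)+\dots+\crn(G_k)$ over all decompositions of $G$ into edge-disjoint
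spanning subgraphs $G_1,\dots,G_k$.  For $k=2$ it is called the
\emph{biplanar crossing number}.
\end{definition}

Finding $\crn_1(K_{m,n})$ is Tur\'an's brick factory problem.  A recent preprint
of OpenAI~\cite{OAI} proves Zarankiewicz's conjecture that the answer is
$Z(m)Z(n)$, where $Z(m)=\FL{\frac m2}\FL{\frac{m-1}2}$.  The problem for two
planes was taken up by Czabarka, S\'ykora, Sz\'ekely, and Vr\v to~\cite{CSSV},
and for $k$ planes by Shahrokhi, S\'ykora, Sz\'ekely, and Vr\v to~\cite{SSSV}.
Since $K_{2,n}$ is planar, the value is $0$ when $m\le2k$.

To state their result, write $a^+=\max\{a,0\}$, and for integers $E$ and $N$
with $N\ge1$ let
\[
T(E,N)=\sum_{j\ge1}(E-jN)^+ .
\]
A distribution of objects into boxes is {\it equitable} if the numbers of
objects in any two boxes differ by at most $1$.  Since
$\binom\mu2=\sum_{j\ge1}(\mu-j)^+$, an equitable distribution of $E$ objects into
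$N$ boxes has exactly $T(E,N)$ pairs sharing a box.

\begin{theorem}[\cite{CSSV,SSSV}]\label{old}
$\crn_k(K_{2k+1,n})=T(n,2k(2k-1))$.  In particular, $\crn_2(K_{5,n})=T(n,12)$.
\end{theorem}

For the next case, $m=2k+2$, those papers give drawings but prove them optimal
only for small $n$.  To our knowledge, even $\crn_2(K_{6,n})$ has remained open.
For $m>2k$, let
\[
f_k(m,n)=T\bigl(n(m-2k),\,2k(m-2)\bigr).
\]
The first term of this sum is $(mn-k(2m+2n-4))^+$, the lower bound given by
Euler's Formula.  Our main result is that the whole sum is the exact value
over a range of $m$ that grows with $k$.

\begin{theorem}\label{main}
Let $2k<m\le4k$.  If $m$ is even or $m\le3k$, then $\crn_k(K_{m,n})=f_k(m,n)$
for every $n$.
\end{theorem}

\noindent
For example, $\crn_k(K_{2k+2,n})=2T(n,2k^2)$ for all $k$ and $n$, and
\[
\crn_2(K_{6,n})=2\FL{\frac n8}\left(n-4\FL{\frac n8}-4\right),\qquad
\crn_2(K_{8,n})=4\FL{\frac n6}\left(n-3\FL{\frac n6}-3\right).
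\]

Section~\ref{lower} proves $\crn_k(K_{m,n})\ge f_k(m,n)$ for all $m>2k$.
Section~\ref{general} describes the drawings, which are applied to even and odd
$m$ in Sections~\ref{evensec} and~\ref{oddsec}.  For odd $m$ between $3k$ and $4k$
we do not obtain the exact value in general.  We show that $\crn_2(K_{7,n})$
equals $f_2(7,n)$ unless $n\equiv\pm7\pmod{20}$, when it may be larger by $1$;
for $k\ge3$ our bounds differ asymptotically by less than one percent.
Section~\ref{largesec} shows that the formula does not extend beyond $m=4k$.
It also finds $\crn_k(K_{m,n})$ for large $m$ and $n$ within a factor that is
less than $1.13$ for $k=2$, is less than $1.32$ for every $k\ge3$, and tends to
$9/8$ as $k$ grows.

The earlier factors were about $3$ for $k=2$ and about $4.6$ in general.  Shavali
and Zarrabi-Zadeh~\cite{SZ} proved lower bounds of about $m^2n^2/216$ and
$m^2n^2/(73.2k^2)$, respectively, and asked whether the gaps could be narrowed.
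The corresponding upper bounds were asymptotic to $m^2n^2/72$~\cite{CSSV} and
$m^2n^2/(16k^2)$~\cite{Asp}.

Our drawings use the idea by which Cao, West, and Yang~\cite{CWY} determined the
bar visibility number of $K_{m,n}$.  They list one part cyclically along the
vertical axis and fill the two half-planes with ``bricks'' that use the capacity
allowed by Euler's Formula.  The adjacencies still missing come in pairs and are
supplied at no cost by vertices of degree $2$.  Here the copies of a vertex must
lie in different planes, and bricks are used many times over; the task becomes
to use them all equally often.  Duplicating vertices in a planar decomposition
is the method of~\cite{CSSV,SSSV}, and cyclically shifted planar decompositions
of $K_{m,n}$ go back to Beineke, Harary, and Moon~\cite{BHM}.

Our lower bound follows the strategy of~\cite{OAI}, which converts signed
crossing numbers (see Tutte~\cite{Tutte}) into ranks of matrices.  The bilinear
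form in Definition~\ref{forms} appears there for $r=(m-1)/2$, as does the
relation~\eqref{additive}.  In that setting all vertices of one part have the
same neighborhood.  Since we have no control over the decomposition, we need
Lemmas~\ref{blocks} and~\ref{nondeg}, which extend the algebraic steps
of~\cite{OAI} to blocks of unequal sizes and to arbitrary neighborhoods.
All proofs needed for Theorem~\ref{main} are included.

\section{A lower bound on $\crn_k(K_{m,n})$}\label{lower}

Throughout, the parts of $K_{m,n}$ are $X$ and $Y$, with $X=\{1,\dots,n\}$ and
$|Y|=m$.  We begin with a matrix analogue of Tur\'an's Theorem.

\begin{lemma}\label{blocks}
Let $M=(M_{xz})_{x,z\in X}$ be a real block matrix of order $E$ whose diagonal
blocks are square and invertible (empty blocks are allowed).  If $\rank M\le N$,
then $\sum_{z<x}\rank M_{xz}\ge T(E,N)$.
\end{lemma}

\begin{proof}
Regard $M_{xz}$ as a linear map $W_z\to W_x$.  Since $\rank M\le N$, we can write
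$M_{xz}=g_xu_z$ with $u_z\colon W_z\to\RR^N$ and $g_x\colon\RR^N\to W_x$.
For $j\ge1$ and $0\le x\le n$, let $R_j(x)$ be the space of all
$(a_1,\dots,a_x)\in W_1\oplus\dots\oplus W_x$ such that
\[
\sum_{z\le x}p(z)\,u_za_z=0\quad\text{for every polynomial $p$ of degree less than $j$.}
\]
This imposes at most $jN$ linear conditions, so $\dim R_j(n)\ge(E-jN)^+$.
Let $A_j(x)$ be the image of $R_j(x)$ under projection to $W_x$.  The kernel of
the projection is a copy of $R_j(x-1)$, so $\dim R_j(n)=\sum_x\dim A_j(x)$.
It therefore suffices to prove for each $x$ that
\begin{equation}\label{onerow}
\sum_{j\ge1}\dim A_j(x)\le\sum_{z<x}\rank M_{xz}.
\end{equation}

Let $Q_0$ be the external direct sum of the images of the maps $M_{xz}$ with
$z<x$.  Its dimension is the right side of~\eqref{onerow}.  For $l\ge0$, define
$\phi_l\colon Q_0\to W_x$ by $\phi_l(b)=\sum_{z<x}(z-x)^lb_z$.  For $j\ge1$, let
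\[
Q_j=\bigcap_{0\le l<j}\ker\phi_l\qquad\text{and}\qquad
Q_j'=\bigcap_{1\le l<j}\ker\phi_l ,
\]
where $Q_1'=Q_0$.  Multiplying each coordinate $b_z$ by $z-x$ is an automorphism
of $Q_0$ that carries $Q_j'$ onto $Q_{j-1}$.  The kernel of $\phi_0$ on $Q_j'$ is
$Q_j$.  Hence $\dim\phi_0(Q_j')=\dim Q_{j-1}-\dim Q_j$.

Given $a\in R_j(x)$, let $b_z=M_{xz}a_z$ for $z<x$.  Apply $g_x$ to the condition
defining $R_j(x)$, with $p(z)=(z-x)^l$.  For $1\le l<j$ this yields
$\phi_l(b)=0$, and for $l=0$ it yields $\phi_0(b)=-M_{xx}a_x$.  Thus $M_{xx}$ maps
$A_j(x)$ injectively into $\phi_0(Q_j')$.  We obtain
$\dim A_j(x)\le\dim Q_{j-1}-\dim Q_j$, and summing over $j$ proves~\eqref{onerow}.
\end{proof}

The blocks to which we apply Lemma~\ref{blocks} come from the following forms.
Theorem~\ref{main} needs only $r=1$; larger $r$ is used in Section~\ref{largesec}.

\begin{definition}\label{forms}
Identify $Y$ with a set of $m$ real numbers, and fix $r$ with $1\le r\le m-2$.
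Let $\mathcal P$ be the space of real polynomials of degree less than $r$.
For $S\subseteq Y$, let $V_S$ be the space of families $a=(a_y)_{y\in Y}$ in
$\mathcal P$ such that $a_y=0$ for $y\notin S$ and $\sum_y y^la_y=0$ for
$0\le l\le r$.  Since Vandermonde matrices have full rank,
$\dim V_S=r(|S|-r-1)^+$.  For a real matrix $H$ indexed by $Y\times Y$, define a
bilinear form on $V_Y$ by
\[
\form H(a,b)=\sum_{y,z\in Y}H(y,z)\,(y-z)\,a_y(z)\,b_z(y).
\]
\end{definition}

Diagonal entries of $H$ contribute nothing, and each other entry contributes a
form of rank at most $1$.  Hence the rank of $\form H$ on $V_S\times V_{S'}$ is
at most the number of nonzero off-diagonal entries of $H$ in $S\times S'$.
For fixed $z$, the factor $(y-z)b_z(y)$ is a polynomial in $y$ of degree at most
$r$, so $\sum_y(y-z)a_y(z)b_z(y)=0$.  Thus adding a constant to a column of $H$
does not change $\form H$.  The same holds for rows.

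\begin{lemma}\label{nondeg}
Let $y_1,\dots,y_d$ be the elements of $S$, in any order.  If $H(y_i,y_j)$ is $1$
for $i<j$ and $0$ for $i>j$, then $\form H$ is nondegenerate on $V_S$.
\end{lemma}

\begin{proof}
We may assume $d\ge r+2$, since otherwise $V_S=0$.  Suppose that $a\in V_S$ and
that $\form H(a,b)=0$ for all $b\in V_S$.  For $p\in\mathcal P$ and $0\le j\le d$,
let
\[
G_j[p](u)=\sum_{i\le j}(y_i-u)\,a_{y_i}(u)\,p(y_i).
\]
This polynomial in $u$ has degree at most $r$ and depends linearly on $p$.
Since $a\in V_S$, we have $G_d[p]=0=G_0[p]$.

If $\beta\in\RR^d$ satisfies $\sum_j\beta_jy_j^l=0$ for $0\le l\le r$, then
setting $b_{y_j}=\beta_jp$ defines $b\in V_S$, and
$0=\form H(a,b)=\sum_j\beta_jG_j[p](y_j)$.  Consequently there is a polynomial
$\Lambda[p]$ of degree at most $r$ with $\Lambda[p](y_j)=G_j[p](y_j)$ for
$1\le j\le d$.  It is unique, and hence linear in $p$.  Let
$F_j[p]=G_j[p]-\Lambda[p]$, and read subscripts modulo $d$.  For all $j$,
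\begin{equation}\label{jump}
F_j[p](u)-F_{j-1}[p](u)=(y_j-u)\,a_{y_j}(u)\,p(y_j).
\end{equation}
By construction $F_j[p]$ vanishes at $y_j$, and by~\eqref{jump} it also vanishes
at $y_{j+1}$.

Let $p_h(u)=\prod_{i=1}^{r-1}(u-y_{h+i})$.  By~\eqref{jump},
$F_h[p_h]=F_{h+1}[p_h]=\dots=F_{h+r-1}[p_h]$.  This polynomial has the $r+1$
distinct roots $y_h,\dots,y_{h+r}$, so it is zero.  Thus for fixed $j$ we have
$F_j[p_h]=0$ whenever $j-r<h\le j$.  For $h$ and $h'$ in this range,
$p_h(y_{h'+r})$ is zero when $h'<h$ and nonzero when $h'=h$.  These $r$
polynomials $p_h$ therefore form a basis of $\mathcal P$, and $F_j[p]=0$ for all
$j$ and $p$.  Now~\eqref{jump} with $p=1$ yields $a=0$.
\end{proof}

\begin{lemma}\label{oneplane}
If $G$ is a spanning subgraph of $K_{m,n}$ with $e$ edges, and $1\le r\le m-2$,
then $\crn(G)\ge r\,T\bigl(e-(r+1)n,\,2(m-r-1)\bigr)$.
\end{lemma}

\begin{proof}
Take an optimal drawing of $G$.  As usual, we may assume that the edges are
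simple polygonal arcs and that edges with a common endpoint do not cross.  For
each nonadjacent pair $x\in X$, $y\in Y$, add an arbitrary auxiliary polygonal
arc $xy$.  Direct all arcs from $X$ to $Y$.  Rotate the drawing so that no
segment is horizontal, and make a second copy by translating it a small distance
to the right.  For a sufficiently small distance, no corner or endpoint of
either copy lies on the other, and disjoint segments remain disjoint when one of
them is translated.

Let $H_{xx'}(y,z)$ be the signed number of intersections of the arc $xy$ with the
translate of the arc $x'z$.  Let $M_{xx'}$ be the matrix of $\form{H_{xx'}}$ on
$V_{N(x)}\times V_{N(x')}$, where neighborhoods are taken in $G$ and a basis of
each $V_{N(x)}$ is fixed.  The block matrix $M=(M_{xx'})$ has order at least
$r(e-(r+1)n)$.  We establish three facts about it.

First, let $x\ne x'$.  If $xy$ and $x'z$ are edges of $G$ with $y\ne z$, then
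$H_{xx'}(y,z)=0$ unless they cross.  Hence $\rank M_{xx'}$ is at most the number
of crossings between edges of $G$ at $x$ and edges of $G$ at $x'$.

Second, $M_{xx}$ is invertible.  For $y\in N(x)$, let $\theta_y\in(0,2\pi)$ be the
angle at which $xy$ leaves $x$.  For distinct $y,z\in N(x)$, the edge $xy$ can
meet the translate of $xz$ only on their initial segments.  Thus $H_{xx}(y,z)$ is
$1$ if $\theta_y<\theta_z<\pi$, is $-1$ if $\pi<\theta_z<\theta_y$, and is $0$
otherwise.  After adding $1$ to each column $z$ with $\theta_z>\pi$, the entry is
$1$ for $\theta_y<\theta_z$ and $0$ for $\theta_y>\theta_z$.
Lemma~\ref{nondeg} now applies.

Third, $\rank M\le2\dim V_Y$.  For $x,x'\in X$, let
$H=H_{xx'}-H_{x1}-H_{1x'}+H_{11}$.  The quantity
$H(y,z)-H(y,z')-H(y',z)+H(y',z')$ is the signed intersection number of the closed
curve $x,y,1,y',x$ with the translate of the closed curve $x',z,1,z',x'$, where
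$1$ denotes the first vertex of $X$.  For two closed curves in the plane this
number is $0$.  Hence $H$ arises from the zero matrix by adding constants to rows
and columns, and
\begin{equation}\label{additive}
\form{H_{xx'}}=\form{H_{x1}}+\form{H_{1x'}-H_{11}}.
\end{equation}
For $a^x,b^x\in V_{N(x)}$, the form with matrix $M$ therefore takes the value
\[
\sum_x\form{H_{x1}}\Bigl(a^x,\sum_{x'}b^{x'}\Bigr)
+\sum_{x'}\form{H_{1x'}-H_{11}}\Bigl(\sum_xa^x,\,b^{x'}\Bigr).
\]
In each of the two terms, one argument enters only through a vector of $V_Y$.
Each term thus has rank at most $\dim V_Y=r(m-r-1)$.

Since $T$ is nondecreasing in its first argument, Lemma~\ref{blocks} yields
\[
\crn(G)\ge\sum_{x'<x}\rank M_{xx'}\ge T\bigl(r(e-(r+1)n),\,2r(m-r-1)\bigr).
\]
Finally, $T(rE,rN)=r\,T(E,N)$.
\end{proof}

\begin{theorem}\label{lb}
If $1\le r\le m-2$, then
$\crn_k(K_{m,n})\ge r\,T\bigl(n(m-k(r+1)),\,2k(m-r-1)\bigr)$.
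In particular, $\crn_k(K_{m,n})\ge f_k(m,n)$ whenever $m>2k$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{oneplane} to each of the $k$ subgraphs in a decomposition.
Since $a^++b^+\ge(a+b)^+$, always
$\sum_{i=1}^kT(E_i,N)\ge T(\sum_iE_i,kN)$.  For the last statement, set $r=1$.
\end{proof}

\section{General approach to drawing $K_{m,n}$}\label{general}

Number the planes $0,\dots,k-1$.  In each plane, $Y$ will lie on the vertical
axis and $X$ on the horizontal axis.  Each plane has its own linear order on $Y$,
and the neighbors there of a vertex of $X$ will form an interval in that order.

We first illustrate this for $(k,m)=(2,6)$.  Split $Y$ into three pairs, called
$1,2,3$.  As with the opposite pairs of~\cite{CWY}, the two vertices of a pair
lie on opposite sides of the origin.  Order the pairs as $1,2,3$ in plane $0$ and
as $2,3,1$ in plane $1$.  Each vertex of $X$ divides its edges in one of four ways:
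\[
\begin{array}{c|cccc}
\text{plane }0&\{1\}&\{1,2\}&\{2\}&\{2,3\}\\ \hline
\text{plane }1&\{2,3\}&\{3\}&\{3,1\}&\{1\}
\end{array}
\]
It may also go to the left or the right of the origin, so there are eight
classes.  Two vertices in the same class produce two crossings, and vertices in
different classes produce none (see Figure~\ref{fig}).  An equitable
distribution gives $2T(n,8)$ crossings.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3]
\foreach \c/\l in {0/1,3/2,6/3}{
  \fill (\c,1) circle (1.6pt) node[above]{\small$\l$};
  \fill (\c,-1) circle (1.6pt) node[below]{\small$\l$};}
\foreach \x/\c in {0/0,1/0,1/3,2/0,2/3,3/3,4.5/3,4.5/6}
  \draw (\c,1)--(\x,0)--(\c,-1);
\foreach \x in {0,1,2,3,4.5} \filldraw[fill=white] (\x,0) circle (1.8pt);
\node at (-1,1){$Y$};\node at (-1,0){$X$};\node at (-1,-1){$Y$};
\end{tikzpicture}
\caption{Half of plane $0$ for $(k,m)=(2,6)$, with the three half-axes drawn parallel.}
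\label{fig}
\end{figure}

{\bf The plan:}
When all intervals have size $2$, $3$, or $4$, we divide the $k$ planes into
$2k(m-2)$ cells.  Each vertex of $X$ will occupy $m-2k$ cells, and two vertices
will produce one crossing for each cell that they share.  To reach $f_k(m,n)$,
it then suffices to fill the cells equitably.  We do this by arranging them
cyclically and letting each vertex of $X$ start where the previous one stopped.

\medskip
The {\it interior} of an interval is obtained by deleting its first and last
elements.

\begin{lemma}\label{strip}
Let $Y$ be linearly ordered.  Give each $x\in X$ a nonempty interval $I_x$ and a
side, left or right.  If no $I_x$ lies in the interior of another, then the graph
joining each $x$ to $I_x$ has a drawing in which the edges at $x$ cross the edges
at $x'$ exactly $Z(|I_x\cap I_{x'}|)$ times when $x$ and $x'$ are distinct
vertices on the same side, and there are no other crossings.
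\end{lemma}

\begin{proof}
Let the order be $y_1,\dots,y_m$, and put $y_i$ at $(0,(-1)^ii)$.  Put the
vertices of each side on the corresponding half of the horizontal axis, moving
away from the origin in lexicographic order of the endpoints of their intervals.
Draw the edges straight, perturbing them slightly if three meet at a point.

Suppose that $x$ precedes $x'$ on the same side, and let their intervals have
index sets $[a,b]$ and $[a',b']$.  By hypothesis, $a\le a'$ and $b\le b'$.  Edges
$xy_i$ and $x'y_j$ cross if and only if $i\equiv j\pmod2$ and $i>j$.  In that case
$a'\le j<i\le b$, so both $y_i$ and $y_j$ lie in $I_x\cap I_{x'}$.  With
$c=|I_x\cap I_{x'}|$, the number of such pairs is
$\binom{\FL{c/2}}2+\binom{\CL{c/2}}2=Z(c)$.
\end{proof}

\begin{definition}
Given a linear order on a set for each plane, a {\it layout} is a partition of
the set into $k$ nonempty parts, one for each plane, such that each part is an
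interval in the order for its plane.

Suppose that each $x\in X$ has been given a layout of $Y$ and a side in each
plane.  A {\it cell} consists of a plane, a side, and an element of $Y$ that is
neither first nor last in the order for that plane.  A vertex $x$ {\it occupies}
the cell if in that plane $x$ is on that side and has that element in the interior
of its interval.  The {\it load} of a cell is the number of vertices occupying it.
\end{definition}

\begin{lemma}\label{loads}
If all intervals used have size $2$, $3$, or $4$, and in no plane does one lie in
the interior of another, then $\crn_k(K_{m,n})\le\sum\binom\mu2$, summed over the
loads $\mu$ of all cells.  If the loads are equitable, then
$\crn_k(K_{m,n})=f_k(m,n)$.
\end{lemma}

\begin{proof}
For $c\le4$ we have $Z(c)=(c-2)^+$, which is the size of the interior of an
interval of size $c$.  The interior of an intersection of two intervals is the
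intersection of their interiors.  By Lemma~\ref{strip}, two vertices thus produce
one crossing for each cell that both occupy.  There are $2k(m-2)$ cells, and each
vertex occupies $m-2k$ of them.  Equitable loads hence give $f_k(m,n)$ crossings,
which is optimal by Theorem~\ref{lb}.
\end{proof}

We construct layouts on $\ZZ_h$.  Its elements will later stand for pairs of
vertices or for single vertices.

\begin{definition}\label{bricks}
Let $h\ge k$.  For real $u$, let $I(u)$ be the set of integers $j$ with
$u<jk\le u+h$.  In plane $i$, order $\ZZ_h$ using the representatives
$c_i+1,\dots,c_i+h$, where $c_i=\FL{ih/k}$.  For $0\le t\le(k-1)h$, let $P(t)$
assign $I(t+ih)$ to plane $i$, for each $i$.

When $h=qk+s$ with $q$ and $s$ positive integers, a {\it brick} in plane $i$ is an
interval $\{j,\dots,j+q\}$ with $c_i+1\le j\le c_i+h-q$.  Its {\it time} is
$jk-ih$.  Bricks in different planes are regarded as different.  Let $L=k(h-q)$,
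so that $(k-1)h=L-s$.
\end{definition}

\begin{lemma}\label{times}
Each $P(t)$ is a layout whose intervals have size $\FL{h/k}$ or $\CL{h/k}$.
The times of the bricks in one plane are distinct, lie in $[1,L]$, and are
congruent modulo $k$.  A brick is contained in the interval that $P(t)$ assigns to
its plane if and only if its time lies in $(t,t+s]$.
\end{lemma}

\begin{proof}
The sets $I(t+ih)$ have the stated sizes and partition the $h$ consecutive
integers $j$ with $t<jk\le t+kh$.  The representatives used in plane $i$ are the
integers $j$ with $ih<jk\le ih+kh$.  They include $I(t+ih)$, because
$0\le t\le(k-1)h$.  The first brick in a plane has time in $[1,k]$, and the times
of the $h-q$ bricks increase in steps of $k$.  Finally,
$\{j,\dots,j+q\}\subseteq I(t+ih)$ means that $jk>t+ih$ and $(j+q)k\le t+ih+h$,
which is equivalent to $t<jk-ih\le t+s$.
\end{proof}

The layouts $P(t)$ move a window of length $s$ from one end of $[1,L]$ to the
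other.  When $s$ does not divide $L$, we also need windows that wrap around.

\begin{lemma}\label{wrap}
If $h=qk+s$ with $q\ge1$ and $1\le s\le k$, then for every $n$ there is a list of
$n$ layouts of $\ZZ_h$, with all intervals of size $q$ or $q+1$, in which each
brick is used $\FL{ns/L}$ or $\CL{ns/L}$ times.
\end{lemma}

\begin{proof}
We show that for each integer $t$ with $0\le t<L$, some layout with these sizes
uses exactly the bricks whose times are congruent modulo $L$ to one of
$t+1,\dots,t+s$.  Taking $t=0,s,\dots,(n-1)s$, reduced modulo $L$, then gives the
list.  For $t\le L-s$, use $P(t)$.  Hence let $t=L-s+a$ with $0<a<s$.

Let $C_i$ be $I(ih)$ viewed in $\ZZ_h$; it depends only on $i$ modulo $k$.
The order for plane $i$ lists $C_i,C_{i+1},\dots,C_{i+k-1}$ in succession, so
{\it each $C_i$ is an interval in every plane}.  Both $P(0)$ and $P(L-s)$ consist
of the sets $C_0,\dots,C_{k-1}$, since $L-s=(k-1)h$.  When $I(u)$ is a brick of
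$P(t')$, its time is $t'+k\FL{u/k}+k-u$, and $k\FL{u/k}-u$ is unchanged by adding
$kh$ to $u$.  Thus a set $C_i$ of size $q+1$ has some time $\tau_i\in[1,s]$ in
$P(0)$ and has time $L-s+\tau_i$ in $P(L-s)$.

Assign such a set to its plane in $P(0)$ if $\tau_i\le a$, and otherwise to its
plane in $P(L-s)$.  By Lemma~\ref{times}, this selects exactly the bricks with
times in $[1,a]\cup[t+1,L]$.  These $s$ times are distinct modulo $k$, since $k$
divides $L$ and $s\le k$.  Hence no plane receives two bricks.  Complete the
layout by assigning the sets $C_i$ of size $q$ bijectively to the unused planes.
\end{proof}

\section{The case of even $m$}\label{evensec}

For even $m$, we treat $Y$ as a set of opposite pairs, as in Figure~\ref{fig}.
In each plane, a vertex of $X$ is joined either to a brick of two pairs or, at no
cost, to a single pair.

\begin{theorem}\label{even}
If $m$ is even and $2k<m\le4k$, then $\crn_k(K_{m,n})=f_k(m,n)$.
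\end{theorem}

\begin{proof}
Let $h=m/2$, $q=1$, and $s=h-k$, so $1\le s\le k$.  Give the vertices of $X$ the
layouts provided by Lemma~\ref{wrap}.  Replace each element of $\ZZ_h$ with two
vertices of $Y$, consecutive in every order.  Each interval now consists of one
or two whole pairs, so none lies in the interior of another.

An interval of size $2$ has empty interior, and we choose its side arbitrarily.
The interiors of the bricks in a plane are in positions
$\{2,3\},\{4,5\},\dots,\{m-2,m-1\}$, so each cell belongs to exactly one brick.
Divide the vertices using a brick as evenly as possible between the two sides of
its plane.  With $J=\FL{ns/(2L)}$, each brick is used at least $2J$ and at most
$2J+2$ times.  Every load is therefore $J$ or $J+1$, and Lemma~\ref{loads} applies.
\end{proof}

\section{The case of odd $m$}\label{oddsec}

When $m$ is odd, $Y$ cannot be split into fixed pairs.  We use bricks of three
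vertices instead, and any two consecutive vertices can serve as a free pair.
The next theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{odd}
If $2k<m\le3k$, then $\crn_k(K_{m,n})=f_k(m,n)$.
\end{theorem}

\begin{proof}
Identify $Y$ with $\ZZ_m$, and apply Lemma~\ref{wrap} with $h=m$, $q=2$, and
$s=m-2k$.  All intervals have size $2$ or $3$, so none lies in the interior of
another.  Each brick has one interior element and thus corresponds to one cell on
each side.  Dividing the users of each brick evenly between the sides makes the
loads equitable, as in Theorem~\ref{even}, and Lemma~\ref{loads} applies.
\end{proof}

For $m>3k$ these parameters give $s>k$, and Lemma~\ref{wrap} is not available.
Little is lost by using only the layouts $P(t)$.

\begin{theorem}\label{near}
For fixed $k$ and $m$ with $3k<m<4k$,
\[
f_k(m,n)\le\crn_k(K_{m,n})\le\Bigl(1+\frac1{8k(2k-1)}\Bigr)f_k(m,n)+O(n).
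\]
\end{theorem}

\begin{proof}
Again let $h=m$, $q=2$, and $s=m-2k$.  The intervals of $P(t)$ have size $3$ or
$4$, and an element is interior to one of them exactly when the brick centered at
that element is contained in it.  Write $L=Rs+\rho$ with $0\le\rho<s$.  Since
$m\le4k$, we have $R\ge2k-1$.

For $0\le p\le R$, take the $R$ layouts $P(t)$ with $t=is$ for $0\le i<p$ and
$t=is+\rho$ for $p\le i<R$.  By Lemma~\ref{times}, they cover every brick once,
except for missing those with time in $(ps,ps+\rho]$.  Over all $p$ we obtain a
list of $R(R+1)$ layouts covering each brick $R$ or $R+1$ times.  Take the list
once on the left and once on the right, and distribute $X$ equitably over these
$2R(R+1)$ choices.

Each load is now $\nu n/(2R(R+1))+O(1)$ with $\nu\in\{R,R+1\}$.  If the mean of
$\nu$ over the cells is $R+\delta$, then its variance is $\delta(1-\delta)$.  This
is at most $(R+\delta)^2/(4R(R+1))$, since
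$(R+\delta)^2-4R(R+1)\delta(1-\delta)=((2R+1)\delta-R)^2$.  Hence $\sum\binom\mu2$
is at most $1+1/(4R(R+1))$ times its value for equitable loads, plus $O(n)$.
\end{proof}

For two planes, the only value of $m$ up to $8$ not covered exactly is $7$.
There we can do better by closing the strips into wheels.

\begin{theorem}\label{seven}
Always $f_2(7,n)\le\crn_2(K_{7,n})\le f_2(7,n)+1$, and the lower bound is attained
when $n\not\equiv\pm7\pmod{20}$.
\end{theorem}

\begin{proof}
Let $Y=\ZZ_5\cup\{w,w'\}$.  In each plane draw, as a guide only, the cycle on
$\ZZ_5$ with $w$ on one side and $w'$ on the other, both joined to the whole
cycle.  Let $A_i$ be the face $\{w,i,i+1\}$ in plane $0$, and let $B_i$ be the face
$\{w',i,i+1\}$ in plane $1$.  We place $\CL{n/2}$ vertices of $X$ using these ten
faces.  The others are placed in the same way with $w$ and $w'$ exchanged.

A vertex of type $\alpha_i$ uses $A_i,B_{i+2},B_{i+3}$, and one of type $\beta_i$
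uses $B_i,A_{i+2},A_{i+3}$.  In each plane it is joined to the vertices of the
faces that it uses there.  Thus it is joined to each vertex of $Y$ exactly once.

We claim that two vertices need cross only once for each common face.  View each
wheel as a regular pentagon with its center, and first draw one vertex of each
type, with straight edges.  A vertex of degree $4$ goes at the midpoint of the
spoke between its two faces, so its edges are the two halves of the spoke and a
median of each face.  A vertex of degree $3$ goes inside its face, off the
medians.  In each face the two medians cross once, and each is crossed once by the
edges at the vertex of degree $3$.  Now replace each vertex with the desired
number of copies.  Inside a small disk, draw the copies as in Lemma~\ref{strip}
with identical intervals, all on one side; outside it, run their edges in parallel
along the original edges.  Two copies produce $Z(3)=1$ or $Z(4)=2$ crossings, which
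proves the claim.

The ten types together use each face three times.  The types
$\alpha_0,\alpha_2,\beta_1,\alpha_1,\beta_0$ use
\[
A_0B_2B_3,\quad A_2B_4B_0,\quad B_1A_3A_4,\quad A_1B_3B_4,\quad B_0A_2A_3,
\]
so every initial segment of this list uses the ten faces equitably.  The same
holds for its complement among the ten types.  Adding complete sets of types, we
can place any number of vertices equitably.  The drawing has
$T(3\CL{n/2},10)+T(3\FL{n/2},10)$ crossings.  This agrees term by term with
$f_2(7,n)=T(3n,20)$ unless $3\FL{n/2}<10j<3\CL{n/2}$ for some $j$.  That requires
$3n=20j\pm1$, so $n\equiv\pm7\pmod{20}$, and then the excess is $1$.
\end{proof}

\section{The case of large $m$}\label{largesec}

The limit $4k$ in Theorem~\ref{main} cannot be raised.  We use a fact due to
Kleitman~\cite{Kle} (see also~\cite{Woo}): if $K_{2,d}$ is drawn with no crossings
between adjacent edges, and the two vertices of degree $d$ have the same clockwise
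cyclic order of neighbors, then there are at least $Z(d)$ crossings.

\begin{theorem}
If $m>4k$, then $\crn_k(K_{m,n})>f_k(m,n)$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
In an optimal drawing, each vertex of $X$ has degree at least $5$ in some plane.
When $n$ is large, some plane therefore has vertices $x,x'\in X$ with the same
$d$ neighbors in the same cyclic order, where $d\ge5$.  They produce at least
$Z(d)$ crossings.  The proof of Lemma~\ref{oneplane} with $r=1$ counts only
$\rank M_{xx'}$ of them, and $\rank M_{xx'}\le d-2<Z(d)$.
\end{proof}

The same layouts nevertheless stay close to optimal when $m$ is large.  For two
planes we use instead the random spherical drawings of Moon~\cite{Moon}, keeping
only the short edges as in~\cite{CSSW}.

\begin{theorem}\label{large}
For fixed $k\ge2$, as $m$ and $n$ tend to infinity,
\[
\frac{1-o(1)}{9k(3k-1)}\le\frac{\crn_k(K_{m,n})}{m^2n^2}\le\frac{4k-5}{96k(k-1)^2}
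\qquad\text{and}\qquad
\frac{9-o(1)}{800}\le\frac{\crn_2(K_{m,n})}{m^2n^2}\le\frac1{8\pi^2}.
\]
\end{theorem}

\begin{proof}
By convexity, $T(E,N)\ge E^2/(2N)-E/2$ for $E\ge0$.  For fixed $\gamma$ with
$0<\gamma<1/k$, Theorem~\ref{lb} with $r=\FL{\gamma m}$ thus gives
\[
\crn_k(K_{m,n})\ge(1-o(1))\,\frac{\gamma(1-k\gamma)^2}{4k(1-\gamma)}\,m^2n^2 .
\]
The lower bounds follow by taking $\gamma=1/(3k)$, and $\gamma=1/5$ when $k=2$.

For the first upper bound, let $h=m$ and $\ell=(k-1)m$.  Independently give each
vertex of $X$ a random side and a layout $P(t)$ with $t$ uniform in $[0,\ell]$.
The sizes of the intervals differ by at most $1$, so Lemma~\ref{strip} applies.
If the parameters of two vertices differ by $\Delta$, then in each plane their
intervals share at most $1+(m-\Delta)^+/k$ elements.  Since $Z(c)\le(c-1)^2/4$
for $c\ge1$, and $\Delta$ has density $2(\ell-\Delta)/\ell^2$, the expected number
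of crossings produced by the two vertices is at most
\[
\frac k2\int_0^m\frac{(m-\Delta)^2}{4k^2}\cdot\frac{2(\ell-\Delta)}{\ell^2}\,d\Delta
=\frac{(4k-5)m^2}{48k(k-1)^2}.
\]
There are fewer than $n^2/2$ pairs of vertices in $X$.

For the second upper bound, place all vertices independently and uniformly on a
unit sphere, and draw as shortest arcs the edges of length less than $\pi/2$.
On a second sphere, keep $X$ in place and move each vertex of $Y$ to its antipode.
Almost surely, the remaining edges are exactly those that now have length less
than $\pi/2$; draw them in the same way.  Independent, uniformly placed arcs of
lengths $a$ and $b$ cross with probability $ab/(2\pi^2)$, since each of the two
common points of their great circles lies on both with probability
$\frac a{2\pi}\cdot\frac b{2\pi}$.  The distance between two random points has
density $\frac12\sin\theta$, and
$\int_0^{\pi/2}\frac12\theta\sin\theta\,d\theta=\frac12$.  Hence two edges with no
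common endpoint cross on a given sphere with probability $1/(8\pi^2)$.  There are
two spheres and fewer than $m^2n^2/2$ such pairs of edges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asp}
J. Asplund, G. Clark, G. Cochran, \'E. Czabarka, A. Hamm, G. Spencer,
L. Sz\'ekely, L. Taylor, and Z. Wang,
Using block designs in crossing number bounds,
{\it J. Combin. Des.} 27 (2019), 586--597.

\bibitem{BHM}
L. W. Beineke, F. Harary, and J. W. Moon,
On the thickness of the complete bipartite graph,
{\it Proc. Cambridge Philos. Soc.} 60 (1964), 1--5.

\bibitem{CWY}
W. Cao, D. B. West, and Y. Yang,
On the bar visibility number of complete bipartite graphs,
arXiv:1905.01874 (2019).

\bibitem{CSSW}
\'E. Czabarka, I. Singgih, L. A. Sz\'ekely, and Z. Wang,
Some remarks on the midrange crossing constant,
{\it Studia Sci. Math. Hungar.} 57 (2020), 187--192.

\bibitem{CSSV}
\'E. Czabarka, O. S\'ykora, L. A. Sz\'ekely, and I. Vr\v to,
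Biplanar crossing numbers I: a survey of results and problems,
in {\it More Sets, Graphs and Numbers}, Bolyai Soc. Math. Stud. 15
(Springer, 2006), 57--77.

\bibitem{Kle}
D. J. Kleitman, The crossing number of $K_{5,n}$,
{\it J. Combin. Theory} 9 (1970), 315--323.

\bibitem{Moon}
J. W. Moon, On the distribution of crossings in random complete graphs,
{\it J. Soc. Indust. Appl. Math.} 13 (1965), 506--510.

\bibitem{OAI}
OpenAI, The crossing number of complete bipartite graphs,
preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{Owens}
A. Owens, On the biplanar crossing number,
{\it IEEE Trans. Circuit Theory} 18 (1971), 277--280.

\bibitem{SSSV}
F. Shahrokhi, O. S\'ykora, L. A. Sz\'ekely, and I. Vr\v to,
On $k$-planar crossing numbers,
{\it Discrete Appl. Math.} 155 (2007), 1106--1115.

\bibitem{SZ}
A. Shavali and H. Zarrabi-Zadeh,
New bounds on the biplanar and $k$-planar crossing numbers,
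arXiv:1911.06403.

\bibitem{Tutte}
W. T. Tutte, Toward a theory of crossing numbers,
{\it J. Combin. Theory} 8 (1970), 45--53.

\bibitem{Woo}
D. R. Woodall, Cyclic-order graphs and Zarankiewicz's crossing-number conjecture,
{\it J. Graph Theory} 17 (1993), 657--671.

\end{thebibliography}
\end{document}
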